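\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}

\begin{document}

\title{\bf On the basis property and the solvability of the forward-backward heat equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the periodic operator $Lh=\ep(fh')'+h'$, which for $f=\sin x$ describes a viscous film inside a rotating cylinder. Its eigenfunctions are known not to form a Riesz basis in $\LL^2(-\pi,\pi)$ when $0<\ep<2$. For every $\ep>0$ and a wide class of continuous $f$ we prove that they do not form a Schauder basis, however they are ordered or grouped. The norm of the $n$-th spectral projection grows at the universal rate $e^{\pi n}$, and for regular $f$ we find its exact asymptotics. For $f=\sin x$ we also find a space in which the eigenfunctions do form a Riesz basis. It is a weighted Bergman space on a slit plane, and it describes exactly the initial data for which the Cauchy problem is solvable.
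\end{abstract}

\section{Introduction}

A liquid film on the inner wall of a rotating horizontal cylinder is lifted by the wall and drained by gravity. Benilov, O'Brien and Sazonov \cite{BOS} showed that, without surface tension, small disturbances of the film obey
\begin{equation}\label{cauchy}
h_t+Lh=0,\qquad h|_{t=0}=h_0,\qquad x\in(-\pi,\pi),\quad t\in(0,T),
\end{equation}
where
\begin{equation}\label{op}
Lh=\ep\,(f h')'+h',\qquad h(-\pi)=h(\pi),\qquad \ep>0,
\end{equation}
and $f(x)=\sin x$. The diffusion runs backward in time on half of the circle. Nevertheless all normal modes are neutrally stable: the eigenvalues $i\la_n$, $n\in\Z$, of $L$ are pure imaginary. One therefore asks which functions can be expanded in the eigenfunctions $u_n$, and which initial data give rise to solutions.

For $f=\sin x$ and $\ep<2$, the spectrum was shown to be discrete by Davies \cite{D} and pure imaginary by Weir \cite{W1}. The eigenvalues were studied further in \cite{W2,CV}. Computations of Davies \cite{D} and of Chugunova and Pelinovsky \cite{CP} indicated that the $u_n$ are not a basis. Chugunova, Karabash and Pyatkov \cite{CKP} proved that they are complete in $\LL^2(-\pi,\pi)$ but are not a \emph{Riesz} basis. They also showed that \eqref{cauchy} has no solution for certain finitely smooth $h_0$.

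More general coefficients were introduced by Boulton, Levitin and Marletta \cite{BLM}, who proved that the eigenvalues remain imaginary. Boulton, Marletta and Rule \cite{BMR} proved that they are simple, that the resolvent lies in the Schatten class $\mathfrak S_p$ for $p>2/3$, and that for $f\in C^7$ the $u_n$ are not an unconditional basis. Boulton and Marletta \cite{BM} obtained exponential lower bounds for the resolvent of a related operator with $f(\pm\pi)\ne0$. The non-basis proofs in \cite{CKP,BMR} derive a contradiction from the boundedness of the group $e^{-tL}$. They do not exclude a conditional basis and do not estimate the spectral projections $P_n$. To our knowledge both questions have remained open.

We settle them for all $\ep>0$. For a class of continuous $f$ containing those of \cite{BLM,BMR}, we prove that every finite sum of the $P_k$ with $\max|k|=n$ has norm $e^{\pi n+o(n)}$ (Theorem \ref{t nobasis}). Hence the $u_n$ are not a Schauder basis, even with parentheses. Under a Dini condition on $f'$ we find the exact asymptotics (Theorem \ref{t sharp}), which for $f=\sin x$ reads
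\begin{equation}\label{sine}
\|P_{\pm n}\|\sim\frac{\Gamma(1+2/\ep)}{2\pi}
\left(\frac{\Gamma(1/4)^4e^{\pi/2}}{32\pi^3}\right)^{1/\ep}
\frac{e^{\pi n}}{n^{1+2/\ep}},\qquad n\to\infty .
\end{equation}
Exponential growth of projections is known for other operators, notably the complex harmonic oscillator \cite{DK}. Along the way we replace $p>2/3$ by the optimal range $p>1/2$ and extend the completeness theorem of \cite{CKP}.

We also prove that \eqref{cauchy} has a square integrable weak solution for some $T>0$ if and only if $\sum\|P_nh_0\|^2<\infty$, and that the solution is then global (Theorem \ref{t cauchy}). For $f=\sin x$ this condition becomes explicit (Theorem \ref{t berg}). Both functions $\sum_{m\ge1}\hat h_0(\pm m)z^m$ must continue holomorphically to $\Omega=\C\setminus(-\infty,-1]$ and be square integrable there with the weight
\begin{equation}\label{weight}
W(z)=\frac{\cos^{2/\ep}\bigl(\frac12\arg(1+z)\bigr)}{|1+z|^{1/2}\,(1+|z|)^{2+1/\ep}} .
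\end{equation}
In this Bergman space the eigenfunctions do form a Riesz basis. For example, the problem with $h_0=\cos x$ is solvable exactly when $\ep<2/3$.

\textbf{Notations:} We put $\nu=1/\ep$, $a=\ep f$ and $\LL^2=\LL^2(-\pi,\pi)$, with norm $\|\cdot\|$. Functions on $(-\pi,\pi)$ are extended periodically, and $\hat g(m)$ are the Fourier coefficients of $g$. Positive constants $C,C_1,\dots$ may depend on $f$ and $\ep$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ and $B/A$ are bounded. The unit disc is $\DD$, and $dA$ is the area measure.

\section{Analysis of the differential equation.}\label{s DE}

Throughout the paper $\ep>0$, and $f$ is a continuous $2\pi$-periodic function with
\begin{equation}\tag{A}
f(-x)=-f(x),\quad f(\pi-x)=f(x),\quad C^{-1}\sin x\le f(x)\le C\sin x\ \text{ on }(0,\pi).
\end{equation}
Where indicated, we assume in addition that
\begin{equation}\tag{B}
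f\text{ is absolutely continuous and }\int_0^1|f'(x)-1|\,\frac{dx}{x}<\infty .
\end{equation}
Every $f\in C^2$ satisfying (A) satisfies (B), once $f'(0)$ is absorbed into $\ep$. The representation of solutions and the product formula in this section follow \cite{CKP,BLM,BMR}. We give the proofs because our hypotheses are weaker.

Put
\[
w(x)=\exp\int_{\pi/2}^{|x|}\frac{dy}{a(y)},\qquad S=\int_0^\pi\frac{dy}{\sqrt{a(y)}} .
\]
On $(0,\pi)$ the function $w$ increases from $0$ to $\infty$, and $w(\pi-x)=1/w(x)$. If $h$ and $ah'$ are locally absolutely continuous on $(-\pi,0)\cup(0,\pi)$, we set
\[
\ell[h]=(ah'+h)'=w^{-1}(awh')'.
\]
The equation $\ell[h]=0$ has the solutions $1$ and $1/w$. Hence, for $x,x_1\in(0,\pi)$,
\begin{equation}\label{restart}
h(x)=h(x_1)+(ah')(x_1)\Bigl(1-\frac{w(x_1)}{w(x)}\Bigr)+\int_{x_1}^x\Bigl(1-\frac{w(y)}{w(x)}\Bigr)\ell[h](y)\,dy .
\end{equation}
Since $1/w$ is unbounded at $0$, the solutions of $\ell[h]=g\in\LL^2$ that are continuous on $[-\pi,\pi]$ are exactly
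\[
h=h(0)+Vg,\qquad (Vg)(x)=\int_0^x\Bigl(1-\frac{w(y)}{w(x)}\Bigr)g(y)\,dy .
\]
For them $ah'=\int_0^xg(y)w(y)w(x)^{-1}dy$ tends to zero at $0$ and at $\pm\pi$. We define $Lh=\ell[h]$ on
\[
\dom(L)=\{h\in C[-\pi,\pi]:\ h(-\pi)=h(\pi),\ \ell[h]\in\LL^2\}.
\]
For $\ep f'(0)<2$ this is the operator of \cite{CKP,BMR}.

The kernel of $V$ takes values in $[0,1]$. Thus $\phi(x,\mu)=\sum_{j\ge0}\mu^j(V^j1)(x)$ is entire in $\mu$. It is the continuous solution of $\ell[\phi]=\mu\phi$ with $\phi(0)=1$, and $\phi(-x,\mu)=\phi(x,-\mu)$. Put $\Phi(\mu)=\phi(\pi,\mu)$ and $V_\mu=(I-\mu V)^{-1}V$. Estimating the series termwise, we get
\begin{equation}\label{major}
|\phi(x,\mu)|\le\Phi(|\mu|),\qquad |(V_\mu g)(x)|\le\Phi(|\mu|)\,\|g\|_{\LL^1}.
\end{equation}

\begin{lemma}\label{l growth}
$\log\Phi(\mu)\sim S\sqrt\mu$ as $\mu\to+\infty$.
\end{lemma}

\begin{proof}
On $(0,\pi)$ the function $m=a\phi'/\phi\ge0$ satisfies $m'=\mu-(m+m^2)/a$ and $m(+0)=0$. We claim that $m<M:=C_1\sqrt{\mu\sin x}$ on $(0,\pi-1/\mu]$ if $C_1$ is large. This holds near $0$ because $m\le\mu x$. At a first point of equality we would have $m'\le\mu(1-C_1^2/C)<-C_1\mu\le M'$, which is impossible.

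The function $\tilde m=m/\sqrt\mu$ is therefore bounded, and
\[
\tilde m'=\sqrt\mu\,(1-\tilde m^2/a)-\tilde m/a .
\]
Fix $x$ and $\delta>0$, and take an interval $[x-\eta,x]$ on which $\sqrt a$ varies by less than $\delta$. Whenever $|\tilde m-\sqrt{a(x)}|\ge2\delta$ on this interval, $\tilde m$ moves towards $\sqrt{a(x)}$ with speed of order $\sqrt\mu$. Hence $\tilde m(x)\to\sqrt{a(x)}$. By dominated convergence,
\[
\mu^{-1/2}\log\phi(\pi-1/\mu,\mu)=\int_0^{\pi-1/\mu}\frac{\tilde m}{a}\,dx\to S .
\]
Finally, \eqref{restart} with $x_1=\pi-1/\mu$ and Gronwall's inequality give $\phi(x_1,\mu)\le\Phi(\mu)\le e(1+C_1)\phi(x_1,\mu)$.
\end{proof}

\begin{proposition}\label{p prod}
There are $\mu_k>0$ such that $\Phi(\mu)=\prod_{k=1}^\infty(1+\mu/\mu_k)$. If $\vartheta(\la)=\sum_k\arctan(\la/\mu_k)$ is the argument of $\Phi(i\la)$, then
\begin{equation}\label{deriv}
\vartheta'(\la)\sim\frac{d}{d\la}\log|\Phi(i\la)|\sim\frac{S}{2\sqrt{2\la}},\qquad\la\to+\infty .
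\end{equation}
For real $\la$, the function $|\phi(x,i\la)|$ is nondecreasing on $[0,\pi]$.
\end{proposition}

\begin{proof}
For $0<x<\pi$ we have
\[
aw\phi'\bar\phi=\int_0^x\bigl(aw|\phi'|^2+\mu w|\phi|^2\bigr)dy .
\]
The real part of this identity gives the last statement. The identity also shows that $\phi(x,\cdot)$ has only negative zeros. By Hurwitz's theorem the same is true of $\Phi$. By \eqref{major} and Lemma \ref{l growth}, $\Phi$ has order $1/2$, so Hadamard's theorem gives the product.

On closed subsectors of $|\arg\mu|<\pi$ we have $|\log(1+\mu)|\le C\log(1+|\mu|)$. So the functions $r^{-1/2}\log\Phi(r\mu)$, $r\ge1$, are locally uniformly bounded in this sector. By Lemma \ref{l growth} and Vitali's theorem they converge, with their derivatives, to $S\sqrt\mu$ as $r\to\infty$. Taking $\mu=i$ we obtain \eqref{deriv}.
\end{proof}

Define $\la_n$, $n\in\Z$, by $\vartheta(\la_n)=\pi n$, and put
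\[
u_n=\phi(\cdot,i\la_n),\qquad \Phi_n=\Phi(i\la_n)=(-1)^n|\Phi_n| .
\]
Then $\la_{-n}=-\la_n$, $\Phi_{-n}=\Phi_n$ and $u_{-n}(x)=u_n(-x)=\overline{u_n(x)}$. By \eqref{deriv}, as $n\to+\infty$,
\begin{equation}\label{rough}
\la_n\sim2\pi^2n^2/S^2,\qquad\la_{n+1}-\la_n\to\infty,\qquad|\Phi_{n+1}/\Phi_n|\to e^\pi .
\end{equation}
We shall use the symmetric bilinear form $[g,h]=\int_{-\pi}^\pi g(x)h(\pi-x)\,dx$.

\begin{proposition}\label{p oper}
The operator $L$ is closed, densely defined and symmetric with respect to $[\cdot,\cdot]$. It has a compact resolvent. Its spectrum consists of the algebraically simple eigenvalues $i\la_n$, and the Riesz projections are
\begin{equation}\label{proj}
P_ng=\frac{[g,u_n]}{[u_n,u_n]}\,u_n,\qquad[u_n,u_n]=2\Phi_n\vartheta'(\la_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta(\mu)=\Phi(\mu)-\Phi(-\mu)$. The continuous solutions of $\ell[h]-\mu h=g$ are $c\phi+V_\mu g$. So the zeros of $\Delta$ are eigenvalues, and for all other $\mu$
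\begin{equation}\label{res}
(L-\mu)^{-1}g=V_\mu g-\frac{(V_\mu g)(\pi)-(V_\mu g)(-\pi)}{\Delta(\mu)}\,\phi(\cdot,\mu).
\end{equation}
This operator is compact. The product formula shows that $|\Phi(\mu)|>|\Phi(-\mu)|$ for $\Re\mu>0$ and that $\Delta(i\la)=2i|\Phi(i\la)|\sin\vartheta(\la)$. Hence the zeros of $\Delta$ are the points $i\la_n$, and $\Delta'(i\la_n)=2\Phi_n\vartheta'(\la_n)\ne0$. Thus the poles of \eqref{res} are simple and $P_n$ projects onto $\C u_n$.

Let $g\in C[-\pi,\pi]$, $\ell[g]\in\LL^2$ and $h\in\dom(L)$. Since $ag'$ and $ah'$ vanish at $0$ and $\pm\pi$, integration by parts gives
\[
[\ell[g],h]-[g,Lh]=(g(\pi)-g(-\pi))\,h(0).
\]
This proves the symmetry and the formula for $P_n$. The operator $(L-1)^{-1}$ is symmetric and injective, so its range $\dom(L)$ is dense. Taking $g=\phi(\cdot,\mu)$ and $h=u_n$, and letting $\mu\to i\la_n$, we get $[u_n,u_n]=\Delta'(i\la_n)$.
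\end{proof}

\section{Spectral projections and the Schauder basis property.}

For a finite nonempty set $F\subset\Z$ put $P_F=\sum_{k\in F}P_k$ and $n(F)=\max_{k\in F}|k|$. Let $\chi$ be the indicator function of $(0,\pi)$.

\begin{theorem}\label{t nobasis}
Let $\ep>0$ and let $f$ satisfy {\rm(A)}. Then, uniformly in $F$,
\[
\log\|P_F\|\sim\log\|P_F\chi\|\sim\pi\,n(F)\qquad\text{as }n(F)\to\infty .
\]
Consequently the eigenfunctions of $L$ do not form a Schauder basis, or a basis with parentheses, of $\LL^2$ in any order.
\end{theorem}

\begin{proof}
By Proposition \ref{p prod}, $|u_k|\le|\Phi_k|$. So \eqref{proj} gives $\|P_k\|\le\pi|\Phi_k|/\vartheta'(\la_k)$, and the upper bound follows from \eqref{deriv} and \eqref{rough}.

Integrating $\ell[u_k]=i\la_ku_k$ over $(0,\pi)$, we find that $i\la_k[\chi,u_k]=\Phi_k-1$. Hence for $k\ne0$
\[
t_k:=[P_k\chi,\chi]=-\frac{(\Phi_k-1)^2}{2\la_k^2\,\Phi_k\,\vartheta'(\la_k)}=t_{-k}.
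\]
By \eqref{deriv} and \eqref{rough}, $|t_{k+1}/t_k|\to e^\pi$ as $k\to+\infty$. Therefore $\log|t_n|\sim\pi n$ and
\[
\sum_{|k|<n}|t_k|\sim\frac{2}{e^\pi-1}\,|t_n|,\qquad\text{where }\ \frac{2}{e^\pi-1}<\frac1{10}.
\]
If $n=n(F)$, the indices $\pm n$ contribute $t_n$ or $2t_n$ to $[P_F\chi,\chi]$. So $\sqrt\pi\,\|P_F\chi\|\ge|t_n|/2$ for large $n$, which is the lower bound.

Suppose that $\chi$ were the sum of a series in the $u_k$, ordered and grouped in some way. Applying $P_k$, we see that the partial sums would be $P_{F_j}\chi$ with $n(F_j)\to\infty$. These are unbounded.
\end{proof}

The exact asymptotics requires more information on $\phi$. Under (B) the limit $\kappa=\lim_{x\to+0}x^{-\nu}w(x)$ exists and is positive. The following lemma is proved in Appendix \ref{a A}.

\begin{lemma}\label{l asym}
Assume {\rm(B)}. As $\mu\to\infty$, uniformly in $|\arg\mu|\le\pi/2$,
\begin{gather}
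\Phi(\mu)\sim c_0\,\mu^{-\nu}e^{S\sqrt\mu},\qquad c_0=\frac{\kappa\,\ep^\nu\,\Gamma(\nu)\Gamma(\nu+1)}{2\pi},\label{as1}\\
|\phi(\pi/2,\mu)|\asymp|\mu|^{-\nu/2-1/4}\,e^{S\Re\sqrt\mu/2}.\label{as2}
\end{gather}
Moreover, as $\la\to+\infty$,
\begin{equation}\label{as3}
\int_0^\pi|\phi(x,i\la)|^2dx\sim\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{2\,\Gamma(\nu)}\,\frac{|\Phi(i\la)|^2}{\la}.
\end{equation}
\end{lemma}

\begin{theorem}\label{t sharp}
Let $\ep>0$ and let $f$ satisfy {\rm(A)} and {\rm(B)}. Then
\[
\|P_{\pm n}\|\sim\frac{\kappa\,\Gamma(1+2\nu)}{2\pi}\left(\frac{\ep S^2e^{\pi/2}}{8\pi^2}\right)^{\nu}\frac{e^{\pi n}}{n^{1+2\nu}},\qquad n\to+\infty .
\]
\end{theorem}

\begin{proof}
Follow the argument of $\Phi$ in \eqref{as1} from the positive to the imaginary half-axis. This gives $\vartheta(\la)=S\sqrt{\la/2}-\pi\nu/2+o(1)$. Hence
\begin{equation}\label{eig}
S\sqrt{\la_n/2}=\pi(n+\nu/2)+o(1),\qquad
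|\Phi_n|\sim c_0\Bigl(\frac{S^2}{2\pi^2n^2}\Bigr)^\nu e^{\pi(n+\nu/2)}.
\end{equation}
By \eqref{deriv}, $2\la_n\vartheta'(\la_n)\sim\pi n$. So \eqref{proj} and \eqref{as3} yield
\[
\|P_{\pm n}\|=\frac{\|u_n\|^2}{2|\Phi_n|\vartheta'(\la_n)}\sim\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}\,\frac{|\Phi_n|}{n}.
\]
It remains to use $\Gamma(\nu+\frac12)\Gamma(\nu+1)=4^{-\nu}\sqrt\pi\,\Gamma(2\nu+1)$.
\end{proof}

For $f=\sin x$ we have $w=|\tan(x/2)|^\nu$, $\kappa=2^{-\nu}$ and $\ep S^2=\Gamma(1/4)^4/(2\pi)$. This gives \eqref{sine}. We also record that, under (B) and for $n\ge1$,
\begin{equation}\label{norms}
\|u_n\|\asymp|[u_n,u_n]|\asymp n^{-1-2\nu}e^{\pi n},\qquad\|P_{\pm n}g\|\asymp|[g,u_{\pm n}]| .
\end{equation}

\section{The completeness property for the operator $L$.}

In \cite{CKP} completeness is deduced from the nuclearity of the resolvent and from a Hardy space decomposition that is special to $\sin x$. We first determine the Schatten class exactly, and then prove completeness without that decomposition.

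\begin{proposition}\label{p schatten}
The singular numbers of $(L-\mu)^{-1}$ satisfy $s_j=O(j^{-2})$. The resolvent belongs to $\mathfrak S_p$ if and only if $p>1/2$.
\end{proposition}

\begin{proof}
By \eqref{res} and symmetry, it is enough to estimate the singular numbers of $V$ on $(0,\pi)$. Divide $(0,\pi)$ into $N$ intervals $I$ by the points $\pi\sin^2(\pi j/2N)$. Let $V_I$ be the operator on $\LL^2(I)$ with the same kernel as $V$. On $I$ the function $Vg-V_Ig$ is a combination of $1$ and $1/w$. So $V-\bigoplus V_I$ has rank at most $2N$.

For the two end intervals, $\|V_I\|\le|I|\le CN^{-2}$. For the others, $|I|^2\le CN^{-2}\min_Ia$, and the kernel is at most $\int_Idy/a$. So again $\|V_I\|\le CN^{-2}$, and $s_{2N+1}(V)\le CN^{-2}$. Since $\sum_{n\ge1}\la_n^{-1/2}=\infty$, Weyl's inequality \cite[Chapter II]{GK} excludes $p\le1/2$.
\end{proof}

\begin{lemma}\label{l real}
Assume {\rm(B)}. There is an integer $N$ such that $\|(L-\mu)^{-1}g\|_\infty\le C|\mu|^N\|g\|_\infty$ for all real $\mu$ of large modulus.
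\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ anticommutes with $L$. So we may take $\mu>0$ and $g$ real with $|g|\le1$. Put $h=(L-\mu)^{-1}g$ and $D=1+|h(0)|$.

On $(0,\pi)$ the function $v(x)=h(-x)$ satisfies $\ell[v]=-\mu v-g(-x)$. From $v=v(0)+V\ell[v]$ and Gronwall's inequality, $|v|+|av'|\le CD$ on $(0,1/\mu]$. The energy $E=av'^2+\mu v^2+1$ satisfies
\[
E'=-(a'+2)v'^2-2g(-x)v'\le(|a'|/a+1)E .
\]
By (B), the integral of $|a'|/a$ over $[1/\mu,\pi-1/\mu]$ is $O(\log\mu)$. So $E\le\mu^CD^2$ on this interval. On $[\pi-1/\mu,\pi]$ we use \eqref{restart}. Altogether $|h|\le C\mu^ND$ on $[-\pi,0]$, and the same bound holds for $h(\pi)=h(-\pi)$.

On $[0,\pi]$ put $y=h-h(\pi)\phi/\Phi$. Then $(awy')'=w(\mu y+g)$ and $y(\pi)=0$. Suppose that $y$ has a maximum greater than $1/\mu$ at $x_0\in[0,\pi)$. Then $awy'$ vanishes at $x_0$ and increases to the right of it, which is absurd. The same applies to $-y$, so $|y|\le1/\mu$. In particular $D\le2+C\mu^ND/\Phi(\mu)$, and $D\le3$ for large $\mu$ by Lemma \ref{l growth}. Since $0<\phi\le\Phi$ on $[0,\pi]$, the lemma follows.
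\end{proof}

\begin{theorem}\label{t compl}
Assume {\rm(B)}. If $v\in\LL^2$ and $P_nv=0$ for all $n$, then $v=0$. Equivalently, the system $\{u_n\}$ is complete in $\LL^2$.
\end{theorem}

\begin{proof}
For bounded $g$, the residues of $G(\mu)=[(L-\mu)^{-1}g,v]$ are $-[g,P_nv]=0$. So $G$ is entire. By \eqref{res} and \eqref{major} it is a quotient of entire functions of order at most $1/2$, and hence has order at most $1/2$. Lemma \ref{l real} and the Phragm\'en--Lindel\"of principle in the upper and lower half-planes show that $G$ is a polynomial of degree at most $N$. Thus $[g,(L-1)^{-N-2}v]=0$ for all bounded $g$, and $v=0$.
\end{proof}

\section{The solvability of the Cauchy problem.}

In this section we assume (B) and put $Q=(-\pi,\pi)\times(0,T)$.

\begin{definition}\label{d weak}
A function $h\in\LL^2(Q)$ is a weak solution of \eqref{cauchy} with $h_0\in\LL^2$ if, for every $v\in\dom(L)$,
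\begin{equation}\label{weak}
[h(t),v]=[h_0,v]-\int_0^t[h(\tau),Lv]\,d\tau\qquad\text{for a.e. }t\in(0,T).
\end{equation}
We call $h_0$ admissible if a weak solution exists for some $T>0$.
\end{definition}

This is the usual formulation with test functions in $\dom(L^*)$, written in terms of $[\cdot,\cdot]$. The generalized solutions of \cite{CKP} are weak solutions. We need the following form of Ingham's inequality, see \cite{H} and \cite[Chapter 4]{KL}.

\begin{theorem}[Ingham, Haraux]\label{t ingham}
Let $(\omega_n)$ be real numbers with $\inf_{n\ne k}|\omega_n-\omega_k|>0$, and let $T>0$. Then
\[
\int_0^T\Bigl|\sum c_ne^{i\omega_nt}\Bigr|^2dt\le C\sum|c_n|^2 .
\]
If moreover the sequence is increasing and $\omega_{n+1}-\omega_n\to\infty$ as $|n|\to\infty$, the reverse inequality holds with another constant.
\end{theorem}

Expansion in an orthonormal basis extends both inequalities to coefficients $c_n\in\LL^2$. By \eqref{rough} they apply to the numbers $\la_n$.

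\begin{theorem}\label{t cauchy}
A function $h_0\in\LL^2$ is admissible if and only if $\sum_n\|P_nh_0\|^2<\infty$. In this case the weak solution exists for every $T$, is unique, and is given by the $\LL^2(Q)$-convergent series
\begin{equation}\label{series}
h(t)=\sum_{n\in\Z}e^{-i\la_nt}P_nh_0,\qquad\|h\|^2_{\LL^2(Q)}\asymp\sum_{n\in\Z}\|P_nh_0\|^2 ,
\end{equation}
with constants depending on $T$. Moreover,
\begin{equation}\label{weakconv}
\sum_{|n|\le N}[P_nh_0,v]\to[h_0,v]\qquad\text{for all }v\in\dom(L).
\end{equation}
\end{theorem}

\begin{proof}
Let $h$ be a weak solution. Taking $v=u_n$ in \eqref{weak} gives $P_nh(t)=e^{-i\la_nt}P_nh_0$. Let $\Pi$ be the orthogonal projection of $\LL^2(0,T)$ onto the closed span of the functions $e^{-i\la_nt}$, acting on $\LL^2(Q)$ in the variable $t$. It commutes with each $P_n$, so $P_n(h-\Pi h)=0$ for all $n$. By Theorem \ref{t compl}, $h=\Pi h$.

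By Theorem \ref{t ingham}, $h=\sum e^{-i\la_nt}v_n$ with unique $v_n\in\LL^2$, and $\sum\|v_n\|^2\asymp\|h\|^2_{\LL^2(Q)}$. Applying $P_k$ we get $P_kv_n=\delta_{kn}P_kh_0$. Hence $v_n=P_nh_0$ by Theorem \ref{t compl}. This proves necessity, uniqueness and \eqref{series}.

Conversely, let $\sum\|P_nh_0\|^2<\infty$. The series \eqref{series} converges in $\LL^2(Q)$ for every $T$, and its sum satisfies \eqref{weak} for $v=u_n$. The span of the $u_n$ is dense and is mapped onto itself by $(L-1)^{-1}$, so it is a core for $L$. Therefore \eqref{weak} holds for all $v\in\dom(L)$. Finally, the partial sums of \eqref{series} satisfy \eqref{weak} with their own initial values. Passing to the limit in $\LL^2(0,T)$ gives \eqref{weakconv}.
\end{proof}

\section{The Riesz basis property in a Bergman space.}

In this section $f=\sin x$, and $\ep>0$ is arbitrary. For $g\in\LL^2$ put $g_\pm(z)=\sum_{m\ge1}\hat g(\pm m)z^m$. Let $\B$ be the Hilbert space of functions $H$ holomorphic in $\Omega=\C\setminus(-\infty,-1]$ with
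\[
H(0)=0,\qquad\|H\|_\B^2=\int_\Omega|H|^2W\,dA<\infty,
\]
where $W$ is given by \eqref{weight}. The first lemma is essentially due to Davies \cite{D} and Weir \cite{W1} when $\ep<2$.

\begin{lemma}\label{l heun}
For $n\ge1$ we have $u_n(x)=U_n(e^{ix})$, where $U_n=(u_n)_+$. The function $U_n$ is holomorphic in $\Omega$, is real on $(0,1)$, and satisfies
\begin{equation}\label{heun}
(pU')'+\frac{k_n^2\,p}{z(1-z^2)}\,U=0,\qquad p=(1-z)^{1+\nu}(1+z)^{1-\nu},\quad k_n^2=2\nu\la_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u_n$, $n\ne0$. Then $\hat u(0)=0$. The Frobenius exponents at $x=0$ are $0$ and $-\nu$, so $u$ is analytic on $(-\pi,\pi)$. Deforming the contour in the Cauchy integrals shows that $u_\pm(e^{\pm ix})$ are analytic there too. For $e_m=e^{imx}$ we have
\[
-iLe_m=me_m+\tfrac\ep2m(m+1)e_{m+1}-\tfrac\ep2m(m-1)e_{m-1}.
\]
So positive and negative frequencies are not coupled, and $u_\pm(e^{\pm ix})$ solve the same differential equation as $u$. Being bounded at $0$, both are multiples of $u$. Hence one of them is zero.

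Suppose that $u_-=0$. In the variable $z=e^{ix}$ the equation for $U=u_+$ is \eqref{heun}. Its only singular points in $\Omega$ are $0$ and $1$, and $U$ is holomorphic near $[0,1]$. So $U$ continues to $\Omega$. It is real on $(0,1)$, being the unique solution holomorphic at $1$ with $U(1)=1$. Multiplying \eqref{heun} by $U$ and integrating over $(0,1)$ gives $\la_n>0$. If instead $u_+=0$, the same argument applied to $\bar u=u_{-n}$ gives $\la_n<0$.
\end{proof}

The Schwarz--Christoffel integral $\zeta=\int_0^z(t(1-t^2))^{-1/2}dt$ maps the upper half-plane onto the square $0<\Re\zeta,\Im\zeta<K$, where $S=2K\sqrt\nu$. The points $0,1,\infty,-1$ go to the corners $0,K,K+iK,iK$, and the slit goes to the top side. The map $z\mapsto-1/z$ becomes $\zeta\mapsto K+iK-\zeta$, so $z=i$ goes to the centre. We write
\[
\zeta=\xi+i(K-\delta),\qquad\tau=\text{the distance from $\zeta$ to the nearest corner}.
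\]
By \eqref{eig}, $k_nK=\pi(n+\nu/2)+o(1)$. Equation \eqref{heun} takes the form
\begin{equation}\label{square}
(RU_\zeta)_\zeta+k_n^2RU=0,\qquad R=z^{-1/2}(1-z)^{1/2+\nu}(1+z)^{1/2-\nu}.
\end{equation}
Near each corner $\zeta_c$, the function $R$ is a power of $\zeta-\zeta_c$ times a nonvanishing holomorphic function. The power is $1-2\nu$ at $iK$ and $-1$ at $K+iK$. Hence $y=\sqrt R\,U$ satisfies
\[
y_{\zeta\zeta}+k_n^2y=\mathcal Vy,\qquad|\mathcal V|\le C\tau^{-2}.
\]

\begin{lemma}\label{l wkb}
Each $U_n$ is bounded in $\Omega$. For large $n$ there are numbers $\alpha_n,\beta_n$ with $|\alpha_n|\asymp n^{-\nu-1/2}$ and $|\beta_n|\le C$ such that, with $k=k_n$, $Y_n=\sqrt R\,U_n/\alpha_n$ and $\nu_*=\max(1,\nu)$,
\begin{align}
|Y_n-e^{-ik\zeta}-\beta_ne^{ik\zeta}|&\le Ce^{k\Im\zeta}(k\tau)^{-1}&&\text{if }k\tau\ge1,\label{wkb1}\\
|Y_n|&\le Ce^{kK}(k\tau)^{-\nu_*}&&\text{if }k\tau\le1,\ \delta\le K/2.\label{wkb2}
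\end{align}
\end{lemma}

\begin{proof}
We use the Liouville--Green method \cite[Chapter 6]{O}. Let $E_\pm=e^{\pm ik\zeta}(1+r_\pm)$ be the solutions of the equation for $y$ with $r_\pm=r_\pm'=0$ at $\zeta_\pm$, where $\zeta_-=K/2$ and $\zeta_+=K/2+iK$. Then
\[
r_\pm(\zeta)=\int_{\zeta_\pm}^\zeta\frac{e^{\mp2ik(\zeta-\zeta')}-1}{\mp2ik}\,\mathcal V(\zeta')(1+r_\pm(\zeta'))\,d\zeta' .
\]
Integrate along the straight segment, on which the exponential has modulus at most $1$. Seen from any corner, $\zeta$ and $\zeta_\pm$ subtend an angle of at most $\pi/2$. So $\tau((1-s)\zeta+s\zeta_\pm)\ge(\tau(\zeta)+s)/C$ for $0\le s\le1$, and $\int|\mathcal V||d\zeta'|\le C/\tau(\zeta)$. Gronwall's inequality gives
\[
|r_\pm|+|r_\pm'|/k\le C/(k\tau)\qquad\text{for }k\tau\ge1 .
\]
In particular $E_\pm$ are independent for large $k$, and $y=\sqrt R\,U_n=\alpha_nE_-+\alpha_n'E_+$.

At $\zeta=K/2$ the numbers $y\pm iy'/k$ are complex conjugate. Their moduli are $2|\alpha_n|+O(|\alpha_n'|/k)$ and $|\alpha_n'|(2+O(1/k))$. Hence $\beta_n=\alpha_n'/\alpha_n$ is bounded, and \eqref{wkb1} follows. At the centre, \eqref{wkb1} gives $|u_n(\pi/2)|\asymp|\alpha_n|e^{kK/2}$. Comparison with \eqref{as2} gives the size of $\alpha_n$.

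Near an upper corner, $|R|\asymp\tau^{1-2\sigma}$ with $\sigma=\nu$ or $\sigma=1$. Let $\zeta_1$ be the point with $\tau=1/k$ on the ray from that corner through $\zeta$. By \eqref{square},
\[
U(\zeta)=U(\zeta_1)+(RU_\zeta)(\zeta_1)\int_{\zeta_1}^\zeta\frac1R-k^2\int_{\zeta_1}^\zeta U(\zeta')\Bigl(R(\zeta')\int_{\zeta'}^\zeta\frac1R\Bigr)d\zeta' .
\]
Since $\sigma>0$, the expression in the last parentheses is $O(\tau(\zeta'))$. By Gronwall's inequality,
\[
|U(\zeta)|\le C\bigl(|U(\zeta_1)|+|U_\zeta(\zeta_1)|/k\bigr)\le C|\alpha_n|e^{kK}|R(\zeta_1)|^{-1/2}.
\]
Thus $|Y_n|\le Ce^{kK}(k\tau)^{1/2-\sigma}$, which implies \eqref{wkb2}. For fixed $n$ the same integral equation shows that $U_n$ is bounded near $z=-1$ and $z=\infty$.
\end{proof}

Let $\Gamma_\delta$ be the positively oriented closed curve in $\Omega$ formed by the preimage of the segment $\Im\zeta=K-\delta$ and by its complex conjugate. It surrounds $[0,1]$. For $H$ holomorphic in $\Omega$ put $H^*(z)=\overline{H(\bar z)}$ and
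\[
F_\delta(\xi)=(\sqrt R\,H)(\xi+i(K-\delta)),\qquad
\mathcal N(H)=\int_0^{K/2}\delta^{2\nu}\|F_\delta\|^2_{\LL^2(0,K)}\,d\delta .
\]
We claim that
\begin{equation}\label{equiv}
\|H\|_\B^2\asymp\mathcal N(H)+\mathcal N(H^*).
\end{equation}
Indeed, $\zeta$ is a conformal function of $(1+z)^{1/2}$ near $z=-1$ and of $(1+z)^{-1/2}$ near $z=\infty$. Hence for $\delta<K/2$
\[
\delta\asymp\frac{\Re\sqrt{1+z}}{1+|z|},\qquad
|R|\,\Bigl|\frac{d\zeta}{dz}\Bigr|^2\asymp|1+z|^{-1/2-\nu}(1+|z|)^{\nu-2}.
\]
So $\delta^{2\nu}|R|\,dA_\zeta\asymp W\,dA_z$ outside $\Gamma_{K/2}$. Inside $\Gamma_{K/2}$, the function $|H|^2$ is bounded by its maximum on $\Gamma_{K/4}$. By the mean value inequality this maximum is at most $C(\mathcal N(H)+\mathcal N(H^*))$.

The function $U_n(-1/z)$ is holomorphic outside $[0,1]$. Therefore
\[
b_n(H)=\oint_{\Gamma_\delta}H(z)\,U_n(-1/z)\,\frac{dz}{iz}
\]
does not depend on $\delta$ and is a bounded functional on $\B$. If $g\in\LL^2$ and $g_+$ continues to $\Omega$, then
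\begin{equation}\label{pair}
b_n(g_+)=2\pi\sum_{m\ge1}(-1)^m\hat g(m)\hat u_n(m)=[g,u_n].
\end{equation}
To see this, replace $g_+(z)$ by $g_+(rz)$, deform $\Gamma_\delta$ to a circle of radius between $1$ and $1/r$, and let $r\to1-0$.

\begin{proposition}\label{p bessel}
For all $H\in\B$ and all finite sequences $(c_n)$,
\[
\sum_{n\ge1}|b_n(H)|^2\le C\|H\|_\B^2,\qquad
\Bigl\|\sum_{n\ge1}c_n\frac{U_n}{\|u_n\|}\Bigr\|_\B^2\le C\sum_{n\ge1}|c_n|^2 .
\]
\end{proposition}

\begin{proof}
Since $W$ is integrable and $U_n$ is bounded, $U_n\in\B$. So we may discard finitely many $n$. We write $k=k_n\asymp n$. For $\delta\le K/2$ we have $\tau\asymp\delta+\min(\xi,K-\xi)$, and therefore
\begin{equation}\label{tau}
\|(k\tau)^{-j}\|_{\LL^2(0,K)}\le Ck^{-1/2}(k\delta)^{1/2-j},\qquad j=1,\ \nu_* .
\end{equation}

\emph{The first inequality.} The product $R(z)R(-1/z)$ is a constant multiple of $(1-z^2)/z$. So $R(-1/z)^{-1/2}dz/z$ is a constant multiple of $\sqrt{R(z)}\,d\zeta$. Hence the upper half of $\Gamma_\delta$ contributes to $b_n(H)$ a term of modulus
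\[
C|\alpha_n|\,\Bigl|\int_0^KF_\delta(\xi)\,Y_n(K-\xi+i\delta)\,d\xi\Bigr| .
\]
Let $1\le k\delta\le2$ and $\tilde F_\delta(k)=\int_0^KF_\delta e^{ik\xi}d\xi$. The value of $\tau$ is unchanged by $\zeta\mapsto K+iK-\zeta$. So by \eqref{wkb1} and \eqref{tau} the square of this term is at most
\[
Ck^{-1}\delta^{2\nu}G_n(\delta),\qquad G_n(\delta)=|\tilde F_\delta(k)|^2+|\tilde F_\delta(-k)|^2+k^{-1}\|F_\delta\|^2 .
\]
The lower half gives the same bound with $H^*$ in place of $H$; call the corresponding quantity $G_n^*$. Averaging over $\delta$ we obtain
\[
|b_n(H)|^2\le C\int_{1/k_n}^{2/k_n}\delta^{2\nu}\bigl(G_n(\delta)+G_n^*(\delta)\bigr)d\delta .
\]
For fixed $\delta$, sum over the $n$ with $1\le k_n\delta\le2$. The sum of $1/k_n$ is bounded. The sum of $|\tilde F_\delta(\pm k_n)|^2$ is at most $C\|F_\delta\|^2$, by the dual form of the upper bound in Theorem \ref{t ingham}. Now \eqref{equiv} gives the first inequality.

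\emph{The second inequality.} Let $H=\sum c_nU_n/\|u_n\|$. Since $U_n^*=U_n$, it suffices to estimate $\mathcal N(H)$. By \eqref{norms} and Lemma \ref{l wkb},
\[
F_\delta(\xi)=\sum c_n'\,k_n^{\nu+1/2}e^{-k_n\delta}\bigl(e^{-ik_n\xi}+\varrho_n(\xi,\delta)\bigr),
\]
where $|c_n'|\asymp|c_n|$ and $|\varrho_n|\le C\bigl((k_n\tau)^{-1}+(k_n\tau)^{-\nu_*}\bigr)$ for $\delta\le K/2$. By Theorem \ref{t ingham}, the exponential terms contribute to $\mathcal N(H)$ at most
\[
C\sum|c_n|^2\int_0^\infty\delta^{2\nu}k_n^{2\nu+1}e^{-2k_n\delta}d\delta\le C\sum|c_n|^2 .
\]
Put $\sigma=\nu+1-\nu_*=\min(1,\nu)$. By \eqref{tau},
\[
\delta^\nu k^{\nu+1/2}e^{-k\delta}\|\varrho_n\|_{\LL^2(0,K)}\le C(k\delta)^{\sigma-1/2}e^{-k\delta/2}.
\]
So the remainders contribute at most
\[
C\int_0^\infty\Bigl(\sum|c_n|(k_n\delta)^{\sigma-1/2}e^{-k_n\delta/2}\Bigr)^2d\delta
\le C\sum_{n,j}|c_n||c_j|\frac{(nj)^{\sigma-1/2}}{(n+j)^{2\sigma}} .
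\]
Since $\sigma>0$, the last matrix is bounded on $\ell^2$ by Schur's test with the vector $(j^{-1/2})$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t berg}
Let $f=\sin x$ and $\ep>0$.
\begin{description}
\item[(i)] The functions $U_n/\|u_n\|$, $n\ge1$, form a Riesz basis of $\B$.
\item[(ii)] A function $h_0\in\LL^2$ is admissible if and only if $(h_0)_+$ and $(h_0)_-$ continue to elements of $\B$. In this case, for each $T>0$,
\[
\|h\|^2_{\LL^2(Q)}\asymp|\hat h_0(0)|^2+\|(h_0)_+\|_\B^2+\|(h_0)_-\|_\B^2 .
\]
\end{description}
\end{theorem}

\begin{proof}
By \eqref{pair}, $b_n(U_j)=\delta_{nj}[u_n,u_n]$. Together with \eqref{norms} and Proposition \ref{p bessel}, this shows that the functions $U_n/\|u_n\|$ form a Riesz basis of their closed span $\B_1\subset\B$.

(ii) The reflection $x\mapsto-x$ interchanges $u_n$ with $u_{-n}$ and $g_+$ with $g_-$. If $(h_0)_\pm\in\B$, then $\sum\|P_nh_0\|^2<\infty$ by \eqref{norms}, \eqref{pair} and Proposition \ref{p bessel}. So $h_0$ is admissible.

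Conversely, let $h_0$ be admissible, and write $P_nh_0=c_nu_n/\|u_n\|$. The series $\sum_{n\ge1}c_nU_n/\|u_n\|$ converges in $\B$, and hence locally uniformly. By \eqref{weakconv} with $v=e^{imx}$, the Taylor coefficients of its sum are $\hat h_0(m)$, $m\ge1$. Thus $(h_0)_+\in\B_1$ and $\|(h_0)_+\|_\B^2\asymp\sum_{n\ge1}\|P_nh_0\|^2$. The function $(h_0)_-$ is treated by reflection, and \eqref{series} completes the proof of (ii).

(i) If $H\in\B$ is bounded in $\DD$, then $H(e^{ix})$ is admissible by (ii), and we have just seen that $H\in\B_1$. Now let $H\in\B$ be arbitrary. The mean value inequality on the disc with centre $z\in\DD$ and radius $|1+z|/2$ gives $|H(z)|\le C|1+z|^{-3/4}$. So for $\eta>0$ the functions
\[
H_\eta(z)=H(z)\,\frac{1+z}{(\sqrt{1+z}+\eta)^2}
\]
are bounded in $\DD$. Since $|H_\eta|\le|H|$ in $\Omega$, they converge to $H$ in $\B$ as $\eta\to0$. Hence $\B_1=\B$.
\end{proof}

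\begin{corollary}\label{c data}
Let $f=\sin x$ and $\ep>0$.
\begin{description}
\item[(i)] A trigonometric polynomial of degree $M\ge1$ is admissible if and only if $\ep<2/(4M-1)$.
\item[(ii)] Suppose that $g$ is admissible, or that $\sum P_ng$ converges in $\LL^2$ in some order. Then $g$ continues holomorphically from $(-\pi,\pi)$ to the strip $|\Re x|<\pi$.
\end{description}
\end{corollary}

\begin{proof}
(i) A polynomial of degree $M$ vanishing at $0$ lies in $\B$ exactly when $\int_1^\infty r^{2M-\nu-3/2}dr<\infty$, that is, when $\nu>2M-1/2$.

(ii) The functions $e^{\pm ix}$ map the strip into $\Omega$, so admissible functions continue to it. In both cases the norms $\|P_ng\|$ are bounded. By \eqref{rough} and Theorem \ref{t cauchy}, $v=(L-1)^{-1}g$ is then admissible, and $g=\ell[v]-v$.
\end{proof}

\section{Further discussion}

It was suggested in \cite[Section 3]{CKP} that global solutions should require initial data analytic in a vertical strip. Corollary \ref{c data} confirms this, even for local solutions, and shows that analyticity is not sufficient. In \cite[Section 4]{BMR} it was asked whether data compactly supported in the forward region $(-\pi,0)$ admit a solution for a short time. For $f=\sin x$ and weak solutions the answer is negative unless $h_0=0$.

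By Theorem \ref{t berg}(i), the series \eqref{series} defines a uniformly bounded group on $\B\oplus\C\oplus\B$. So for $f=\sin x$ a weak solution remains bounded on compact subsets of $(-\pi,\pi)$ for all time, and it can become large only near $x=\pm\pi$. Bergman spaces on a square also arise in the description of the reachable states of the ordinary heat equation, see \cite{Or} and the references there.

Theorem \ref{t nobasis} needs only (A), while the exact constant, the completeness and the solvability criterion were proved under (B). The Bergman space description uses the analytic structure of $\sin x$, and we do not know its analogue for other coefficients.

\appendix
\section{Proof of Lemma \ref{l asym}.}\label{a A}

Put $z=\sqrt\mu$, so that $|\arg z|\le\pi/4$. By compactness it suffices to consider sequences $z\to\infty$ with $z/|z|\to\omega$. We use the standard asymptotics of the Bessel functions $I_\nu$ and $K_\nu$, see \cite[Chapter 7]{O}.

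\emph{Step 1: the Liouville variable.} Let $s=\int_0^xa^{-1/2}dy$ and $\rho=w\sqrt a$. The equation becomes
\[
\phi_{ss}+q\phi_s=z^2\phi,\qquad q=(\log\rho)_s .
\]
Write $f(x)=x(1+r(x))$. By (B), $r(+0)=0$, and $r/x$ and $r'$ are integrable near $0$. Hence $\kappa$ exists, $s\sim2\sqrt{\nu x}$, and $\log\rho-(\nu+\frac12)\log x$ has an integrable derivative near $0$. Using the symmetry about $\pi/2$ we get
\begin{gather*}
|q|\le q_0+q_1,\qquad q_0=C/\min(s,S-s),\qquad0\le q_1\in\LL^1(0,S),\\
\rho\sim\rho_0s^{1+2\nu}\quad(s\to0),\qquad\rho\sim\rho_1(S-s)^{1-2\nu}\quad(s\to S),
\end{gather*}
where $\rho_0=\frac\ep2\kappa(\frac\ep4)^\nu$ and $\rho_1=\frac\ep2\kappa^{-1}(\frac\ep4)^{-\nu}$. Put $\gamma=2^\nu\Gamma(\nu+1)\sqrt{\rho_0/2\pi}$ and
\[
Y_\pm=\frac{z^{\nu+1/2}}{2\gamma}\sqrt\rho\,e^{-zs}\Bigl(\phi\pm\frac{\phi_s}{z}\Bigr).
\]
A direct calculation gives
\begin{gather}
\phi=\gamma z^{-\nu-1/2}\rho^{-1/2}e^{zs}(Y_++Y_-),\label{phiY}\\
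\partial_sY_+=\tfrac12qY_-,\qquad\partial_sY_-=-2zY_-+\tfrac12qY_+ .\label{system}
\end{gather}

\emph{Step 2: the endpoint $0$.} Put $x=\xi/|z|^2$ and $\sigma=2\sqrt{\nu\xi}$, so that $|z|s\to\sigma$. In the equation $\phi=1+z^2V\phi$, the rescaled kernel converges to $1-(\xi'/\xi)^\nu$ uniformly for $0<\xi'\le\xi\le\xi_0$. Hence $\phi$ converges locally uniformly in $\xi$ to
\[
\Psi=\Gamma(\nu+1)(\omega\sigma/2)^{-\nu}I_\nu(\omega\sigma).
\]
The identity $a\phi'=1-\phi+z^2\int_0^x\phi\,dy$ shows that $\phi_s/z\to\Psi_\sigma/\omega$ for $\sigma>0$. Let $M$ be large and put $s_0=M/|z|$. The asymptotics of $I_\nu$ and $I_\nu'$ gives
\[
|Y_+(s_0)-1|+|Y_-(s_0)|\le C/M+o(1),
\]
where $o(1)$ refers to $z\to\infty$ with $M$ fixed.

\emph{Step 3: the interior.} On $J=[s_0,S-s_0]$ put
\[
\Theta(s)=\int_{s_0}^se^{-|z|(s-s')}|q(s')|\,ds' .
\]
Both $\|q_0\|_{\LL^\infty(J)}$ and $\|q_0\|^2_{\LL^2(J)}$ are at most $C|z|/M$. The kernel $e^{-|z|s}$ has integral $1/|z|$ over $(0,\infty)$, and its convolution with $q_1$ tends to zero uniformly. By Young's inequality,
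\[
\sup_J\Theta+\int_J|q|\bigl(e^{-|z|(s-s_0)}+\Theta\bigr)ds\le C/M+o(1).
\]
Let $D=\sup_J|Y_+|$. Since $2\Re z\ge|z|$, the second equation in \eqref{system} gives
\[
|Y_-(s)|\le|Y_-(s_0)|e^{-|z|(s-s_0)}+D\,\Theta(s).
\]
The first equation then gives $|Y_+-Y_+(s_0)|\le(1+D)(C/M+o(1))$. So $D\le2$ for large $M$ and $z$, and
\begin{equation}\label{interior}
\limsup_{z\to\infty}\ \sup_J\bigl(|Y_+-1|+|Y_-|\bigr)\le C/M .
\end{equation}
Together with \eqref{phiY}, this proves \eqref{as2}.

\emph{Step 4: the endpoint $\pi$.} Now put $x=\pi-\xi/|z|^2$, $\sigma=2\sqrt{\nu\xi}$ and $\psi_z(\xi)=z^{2\nu}e^{-Sz}\phi(x,z^2)$. By \eqref{interior}, the Cauchy data of $\psi_z$ at a fixed large $\xi_1$ are bounded. Pass to a subsequence along which they converge. The rescaled kernel in \eqref{restart} converges to $1-(\xi/\xi')^\nu$. So $\psi_z$ converges locally uniformly on $[0,\infty)$ to a solution $\psi$ of
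\[
\psi_{\sigma\sigma}+(1-2\nu)\sigma^{-1}\psi_\sigma=\omega^2\psi .
\]
By \eqref{phiY} and \eqref{interior} with $M=\sigma/2$,
\[
\psi=\gamma\rho_1^{-1/2}(\omega\sigma)^{\nu-1/2}e^{-\omega\sigma}\bigl(1+O(1/\sigma)\bigr),\qquad\sigma\to\infty .
\]
This identifies the limit, independently of the subsequence:
\[
\psi=\gamma\sqrt{\frac{2}{\pi\rho_1}}\,(\omega\sigma)^\nu K_\nu(\omega\sigma)=c_0\,\mathcal K(\xi),\qquad
\mathcal K(\xi)=\frac1{\Gamma(\nu)}\int_0^\infty t^{\nu-1}e^{-t-\omega^2\nu\xi/t}\,dt .
\]
Setting $\xi=0$ we obtain \eqref{as1}.

\emph{Step 5: the norm.} Let $\omega^2=i$. For $x\ge\pi/2$ and $\xi\ge\xi_1$, formulas \eqref{phiY} and \eqref{interior} give $|\psi_z(\xi)|\le Ce^{-\sqrt\xi/C}$. The interval $(0,\pi/2)$ contributes a negligible amount to the integral in \eqref{as3}, by \eqref{as2} and the monotonicity of $|\phi|$. By dominated convergence,
\[
\frac{\la}{|\Phi(i\la)|^2}\int_0^\pi|\phi(x,i\la)|^2dx\to\int_0^\infty|\mathcal K|^2d\xi .
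\]
The substitution $\beta=\nu/t$ shows that $\mathcal K$ is the Fourier transform of the real function $\nu^\nu\beta^{-\nu-1}e^{-\nu/\beta}/\Gamma(\nu)$, $\beta>0$. By Plancherel's theorem,
\[
\int_0^\infty|\mathcal K|^2d\xi=\frac{\pi\nu^{2\nu}}{\Gamma(\nu)^2}\int_0^\infty\beta^{-2\nu-2}e^{-2\nu/\beta}d\beta=\frac{\pi\,\Gamma(2\nu)}{4^\nu\,\Gamma(\nu)^2}=\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{2\,\Gamma(\nu)} .
\]
This proves \eqref{as3}. \qed

\end{document}
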